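\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title[The inverse problem for biharmonic Steklov eigenvalues]
{The inverse problem for weighted biharmonic Steklov eigenvalues on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The biharmonic Steklov eigenvalues of a compact Riemannian manifold depend on a weight $\varrho$ on the boundary. Suppose they are known for all $\varrho$ in an arbitrarily small open set. Their Weyl asymptotics then give the area element of the boundary. We prove that the eigenvalues also determine the interior. The first eigenvalue alone determines a simply connected surface up to isometry, with no conformal ambiguity. Together with the eigenvalues of the companion problem of Neumann type, it determines the Dirichlet-to-Neumann map in every dimension, and it determines every oriented surface and every real analytic manifold up to isometry. Every smooth manifold is determined by the first eigenvalues of the analogous problems for infinitely many powers of the Laplacian.
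\end{abstract}
\maketitle

\section{Introduction}

An asymptotic formula for eigenvalues tells us that some geometric quantity can be read from a spectrum. Behind every such formula lies the question of whether the eigenvalues determine the whole geometry. We study this question for the biharmonic Steklov problem with a boundary weight.

Throughout, $(M,g)$ is a smooth, compact, connected, oriented Riemannian manifold of dimension $n\ge2$ with nonempty boundary $\Gamma$. We write $\nu$ for the inward unit normal, and $dV$, $ds$ for the Riemannian measures on $M$, $\Gamma$. A \emph{weight} is a smooth positive function $\varrho$ on $\Gamma$. The biharmonic Steklov problem with Dirichlet boundary condition is
\begin{equation}\label{D}
\begin{cases}
\Delta_g^2u=0&\text{in }M,\\
u=0,\quad \Delta_gu+\lambda\varrho\,\partial_\nu u=0&\text{on }\Gamma .
\end{cases}
\end{equation}
It arises in the theory of supported elastic plates (see \cite{FGW,KS}). Its eigenvalues form a sequence $0<\lambda_1(\varrho)\le\lambda_2(\varrho)\le\cdots$, and
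\[
\lambda_1(\varrho)=\inf_{u\in (H^2\cap H^1_0)\setminus H^2_0}\
\frac{\int_M|\Delta_gu|^2dV}{\int_\Gamma\varrho\,(\partial_\nu u)^2ds}.
\]
The companion problem with Neumann boundary condition \cite{KS} is
\begin{equation}\label{N}
\begin{cases}
\Delta_g^2u=0&\text{in }M,\\
\partial_\nu u=0,\quad \partial_\nu\Delta_gu=\xi\varrho\,u&\text{on }\Gamma ,
\end{cases}
\end{equation}
with eigenvalues $0=\xi_0(\varrho)<\xi_1(\varrho)\le\xi_2(\varrho)\le\cdots$. Eigenvalues are always repeated according to multiplicity.

Liu \cite{L1} proved the Weyl-type formula
\begin{equation}\label{weyl}
\#\{k:\lambda_k(\varrho)\le\tau\}\sim
\frac{\omega_{n-1}\tau^{n-1}}{(4\pi)^{n-1}}\int_\Gamma\varrho^{n-1}ds
\qquad(\tau\to+\infty),
\end{equation}
where $\omega_{n-1}$ is the volume of the unit ball of $\mathbb R^{n-1}$, and later obtained a remainder estimate \cite{L2}. By varying $\varrho$ in \eqref{weyl} one recovers $ds$. Further local spectral invariants, like those of \cite{PS} for the harmonic Steklov problem, involve only the jets of $g$ at $\Gamma$. They cannot detect a change of the metric in the interior.

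Liu also pointed out the analogy between Calder\'on's problem and the \emph{Neumann-to-Laplacian map} $\partial_\nu u\mapsto-\Delta_gu|_\Gamma$, defined for biharmonic $u$ vanishing on $\Gamma$. Calder\'on's problem asks whether $(M,g)$ is determined by the Dirichlet-to-Neumann map $\Lambda$ of harmonic functions. Lassas and Uhlmann \cite{LU} proved this for real analytic manifolds of dimension $n\ge3$. On a surface, $\Lambda$ determines the conformal class \cite{Be,LU} and cannot see the conformal factor. Uniqueness theorems for fourth order operators, such as \cite{KLU}, use the complete Cauchy data $(u,\partial_\nu u,\Delta u,\partial_\nu\Delta u)$. The Neumann-to-Laplacian map is only one of the four blocks of these data, and it contains no value of $\partial_\nu\Delta u$. Unique continuation from the boundary is therefore not available. We are not aware of an earlier uniqueness theorem for this map, or for its weighted eigenvalues.

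In what follows $(M',g')$ is a second manifold as above, whose boundary is identified with $\Gamma$ by a diffeomorphism. Objects attached to it carry a prime. We do not assume that $g$ and $g'$ induce the same metric on $\Gamma$. We call the two manifolds \emph{isometric relative to $\Gamma$} if there is an isometry between them that is the identity on $\Gamma$. The letter $\cO$ denotes a nonempty set of weights that is open in the $C^\infty$ topology. Our main results are the following.

\begin{theorem}\label{T1}
Let $M$ and $M'$ be simply connected surfaces. If $\lambda_1(\varrho)=\lambda_1'(\varrho)$ for all $\varrho\in\cO$, then $(M,g)$ and $(M',g')$ are isometric relative to $\Gamma$. In particular, the Neumann-to-Laplacian map determines a simply connected surface up to isometry.
\end{theorem}

\begin{theorem}\label{T2}
Let $n\ge2$, and let $M$ and $M'$ have arbitrary topology. Suppose that
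\begin{equation}\label{data}
\lambda_1(\varrho)=\lambda_1'(\varrho),\qquad
\xi_k(\varrho)=\xi_k'(\varrho)\quad(k\ge1)
\qquad\text{for all }\varrho\in\cO .
\end{equation}
Then the two manifolds have the same induced metric on $\Gamma$, the same Neumann-to-Laplacian map, and the same Dirichlet-to-Neumann map.
\end{theorem}

\begin{corollary}\label{C}
Suppose that \eqref{data} holds, and that either
\begin{itemize}
\item[(a)] $n=2$, or
\item[(b)] $n\ge3$ and both manifolds, their boundaries and their metrics are real analytic.
\end{itemize}
Then $(M,g)$ and $(M',g')$ are isometric relative to $\Gamma$.
\end{corollary}

More generally, Theorem \ref{T2} turns every uniqueness theorem for Calder\'on's problem into a theorem about eigenvalues. Smooth manifolds of all dimensions can also be reached without Calder\'on's problem. For $m\ge2$ let $\lambda_1^{(m)}(\varrho)$ be the first eigenvalue of
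\begin{equation}\label{Dm}
\begin{cases}
\Delta_g^mu=0&\text{in }M,\\
\Delta_g^ju=0\ \ (0\le j\le m-2),\quad
(-\Delta_g)^{m-1}u=\lambda\varrho\,\partial_\nu u&\text{on }\Gamma .
\end{cases}
\end{equation}
For $m=2$ this is \eqref{D}.

\begin{theorem}\label{T3}
Suppose that for each of infinitely many $m$ the functions $\lambda_1^{(m)}$ of $(M,g)$ and $(M',g')$ agree on some nonempty open set of weights. Then the two manifolds are isometric relative to $\Gamma$.
\end{theorem}

No information on eigenfunctions is assumed in these results. One weight is not enough in general: if $X$, $X'$ are isospectral non-isometric flat tori \cite{Mi}, separation of variables shows that $X\times[0,1]$ and $X'\times[0,1]$ have the same eigenvalues for all the above problems when $\varrho=1$. We have not been able to decide whether problem \eqref{D} alone suffices when $n\ge3$, or for surfaces that are not simply connected (see Remark \ref{R}).

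The idea of the proofs is as follows. The derivative of $\lambda_1$ with respect to $\varrho$ gives the square of the first boundary eigenfunction. This function is positive, and it fills an open set as $\varrho$ varies, so we recover the Neumann-to-Laplacian map. The nonconstant eigenfunctions of \eqref{N} change sign, and there we argue differently. A suitably normalized sum of negative powers of the $\xi_k(\varrho)$ is a polynomial in $\varrho$. We continue it to functions of mean zero, where it reduces to the trace of an operator of rank one. The map $\Lambda$ is then the only nonnegative solution of a quadratic operator equation. For Theorem \ref{T1} we build from the Neumann-to-Laplacian map a Dirichlet integral weighted by the torsion function. This form is invariant under harmonic conjugation, and conjugation can be recovered from it by a polar decomposition.

Section 2 introduces the boundary operators. In Section 3 we recover them from eigenvalues. Section 4 treats simply connected surfaces and gives an explicit and stable formula for $\Lambda$. The main results are proved in Section 5.

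\section{Lemmas on boundary operators}

Functions are real valued unless we say otherwise, and $\langle f,h\rangle=\int_\Gamma fh\,ds$. Let $Pf$ be the harmonic extension of $f$. Let $G$ be the Dirichlet Green operator, so that $-\Delta_gGF=F$ and $GF|_\Gamma=0$. Put
\[
\Lambda=-\partial_\nu P,\qquad B_m=\partial_\nu G^{m-1}P\quad(m\ge2),\qquad B=B_2 .
\]
Recall that $\Lambda$ is a self-adjoint, classical, elliptic pseudodifferential operator of order one, and that $\langle\Lambda f,f\rangle=\int_M|\nabla Pf|^2dV$. Since $M$ is connected, its kernel consists of the constants. Green's formula gives
\begin{equation}\label{green}
\int_MF\,Ph\,dV=\langle\partial_\nu GF,h\rangle ,
\end{equation}
and hence
\begin{equation}\label{Bform}
\langle B_mf,h\rangle=\int_M(G^{m-2}Pf)\,Ph\,dV,\qquad
\langle Bf,h\rangle=\int_MPf\,Ph\,dV .
\end{equation}
The second identity is the basis of Fichera's duality principle (see \cite{FGW}).

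\begin{lemma}\label{L21}
\emph{(a)} $B_m$ is a classical elliptic pseudodifferential operator with principal symbol $c_m|\eta|_g^{3-2m}$, $\eta\in T^*\Gamma\setminus0$, where $c_m>0$ depends only on $m$. It is self-adjoint, positive and compact on $L^2(\Gamma)$, and bijective on $C^\infty(\Gamma)$.

\emph{(b)} If $f\ge0$ is continuous and $f\not\equiv0$, then $B_mf>0$ everywhere on $\Gamma$.
\end{lemma}

\begin{proof}
(a) In the calculus of Boutet de Monvel \cite{BM}, the composition $\partial_\nu G^{m-1}P$ is a classical pseudodifferential operator on $\Gamma$. Its principal symbol is the same composition for the model operator $-d^2/dt^2+|\eta|_g^2$ on $t>0$. In the model, for small $z$,
\[
\sum_{j\ge0}z^jG^jP1=\exp\Big(-t\sqrt{|\eta|_g^2-z}\Big).
\]
So the symbol is the coefficient of $z^{m-1}$ in $-\sqrt{|\eta|_g^2-z}$, which has the stated form. By \eqref{Bform}, $B_m$ is symmetric and $\langle B_mf,f\rangle>0$ for $f\ne0$. It is compact because its order is negative. An elliptic self-adjoint operator with trivial kernel is bijective on $C^\infty(\Gamma)$.

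(b) By the maximum principle, $G^{m-1}Pf$ is positive and superharmonic in the interior. It belongs to $C^1(M)$ and vanishes on $\Gamma$. Hopf's lemma gives the claim.
\end{proof}

\begin{lemma}\label{L22}
\emph{(a)} Problem \eqref{Dm} is equivalent to the equation $h=\lambda\varrho B_mh$ on $\Gamma$. The Neumann-to-Laplacian map is $B^{-1}$.

\emph{(b)} Problem \eqref{N} is equivalent to $\Xi f=\xi\varrho f$ on $\Gamma$, where
\begin{equation}\label{Xi}
\Xi=\Lambda B^{-1}\Lambda .
\end{equation}
The operator $\Xi$ is self-adjoint, nonnegative and elliptic of order three. Its kernel consists of the constants.
\end{lemma}

\begin{proof}
(a) The solutions of $\Delta_g^mu=0$ with $\Delta_g^ju|_\Gamma=0$ for $0\le j\le m-2$ are exactly the functions $u=G^{m-1}Ph$, where $h=(-\Delta_g)^{m-1}u|_\Gamma$. For them, $\partial_\nu u=B_mh$.

(b) A biharmonic function has the form $u=Pf+GPh$, with $f=u|_\Gamma$ and $h=-\Delta_gu|_\Gamma$. Then
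\[
\partial_\nu u=-\Lambda f+Bh,\qquad \partial_\nu\Delta_gu=\Lambda h .
\]
Thus $\partial_\nu u=0$ means $h=B^{-1}\Lambda f$, and in that case $\partial_\nu\Delta_gu=\Xi f$. The remaining assertions follow from Lemma \ref{L21}(a) and $\langle\Xi f,f\rangle=\langle B^{-1}\Lambda f,\Lambda f\rangle$.
\end{proof}

The next lemma says that $\Lambda$ is the geometric mean of $B$ and $\Xi$ in the sense of \cite{PW}.

\begin{lemma}\label{L23}
If $ds=ds'$, $B=B'$ and $\Xi=\Xi'$, then $\Lambda=\Lambda'$.
\end{lemma}

\begin{proof}
By Seeley's theorem on powers of positive elliptic operators \cite{Se}, $S=B^{-1/2}$ is an invertible elliptic pseudodifferential operator of order $1/2$. Hence $X=S\Lambda S$ and $X'=S\Lambda'S$ are self-adjoint, nonnegative and elliptic of order two. By \eqref{Xi},
\[
X^2=S\,\Xi\,S=X'^2 .
\]
Let $X\phi=\mu\phi$. Then $\phi$ is smooth and $(X'+\mu)(X'-\mu)\phi=0$. If $\mu>0$, then $X'+\mu$ is injective, so $X'\phi=\mu\phi$. If $\mu=0$, then $\|X'\phi\|^2=\langle X'^2\phi,\phi\rangle=0$. Thus $X$ and $X'$ agree on an orthonormal basis of eigenfunctions. It follows that $X=X'$ and $\Lambda=\Lambda'$.
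\end{proof}

\section{Recovery of the boundary operators from eigenvalues}

We begin with the first eigenvalue. Fix $m\ge2$ and write $\lambda(\varrho)=\lambda_1^{(m)}(\varrho)$. The following lemma combines the usual Perron--Frobenius argument with first order perturbation theory.

\begin{lemma}\label{L31}
The first eigenvalue of $h=\lambda\varrho B_mh$ is simple and has a smooth positive eigenfunction $h$. No other eigenvalue has a positive eigenfunction. If $q=B_mh$, then for every $\phi\in C^\infty(\Gamma)$,
\begin{equation}\label{der}
\frac{d}{dt}\Big|_{t=0}\frac1{\lambda(\varrho+t\phi)}
=\frac{\int_\Gamma\phi\,q^2ds}{\langle B_mh,h\rangle}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $\varrho B_m$ is compact, self-adjoint and positive on $L^2(\varrho^{-1}ds)$, so
\[
\frac1{\lambda(\varrho)}=\max_{h\ne0}\frac{\langle B_mh,h\rangle}{\int_\Gamma\varrho^{-1}h^2ds}.
\]
Its eigenfunctions are smooth because $B_m$ has negative order. Let $h$ be a maximizer, with positive and negative parts $h_\pm$. If neither part vanishes identically, Lemma \ref{L21}(b) gives
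\[
\langle B_m|h|,|h|\rangle-\langle B_mh,h\rangle=4\langle B_mh_+,h_-\rangle>0,
\]
which contradicts maximality. So we may assume $h\ge0$, and then $h=\lambda\varrho B_mh>0$. Two positive functions cannot be orthogonal. This proves the first two assertions.

Next, $1/\lambda(\varrho)$ is the largest eigenvalue of the compact self-adjoint operator $B_m^{1/2}\varrho B_m^{1/2}$. It is simple, with eigenvector $B_m^{1/2}h$. This operator is linear in $\varrho$, and \eqref{der} is the formula for the derivative of a simple eigenvalue.
\end{proof}

\begin{proposition}\label{P32}
If $\lambda(\varrho)=\lambda'(\varrho)$ for all $\varrho\in\cO$, then $g$ and $g'$ induce the same metric on $\Gamma$, and $B_m=B_m'$.
\end{proposition}

\begin{proof}
Write $ds'=a^2ds$ with $a$ smooth and positive. Let $\varrho\in\cO$ and $\lambda=\lambda(\varrho)$. Let $h,q$ and $h',q'$ be the positive functions of Lemma \ref{L31} for the two manifolds. By \eqref{der}, the measures $q^2ds$ and $q'^2ds'$ are proportional. After rescaling $h'$ we therefore have $q'=q/a$, and so $h'=\lambda\varrho q'=h/a$. The relation $q'=B_m'h'$ now reads
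\begin{equation}\label{conj}
B_mh=a\,B_m'(h/a).
\end{equation}
This holds whenever $h$ is a first eigenfunction of $(M,g)$ for a weight in $\cO$.

Fix one such $h_0$, with weight $\varrho_0\in\cO$ and eigenvalue $\lambda_0$. For $\phi\in C^\infty(\Gamma)$ and small $t$ put
\[
h_t=h_0+t\phi>0,\qquad \varrho_t=\frac{h_t}{\lambda_0B_mh_t}.
\]
Then $\varrho_t\to\varrho_0$ in $C^\infty(\Gamma)$ as $t\to0$, so $\varrho_t\in\cO$ for small $t$. By construction $h_t$ is a positive eigenfunction for $\varrho_t$, hence a first eigenfunction. So \eqref{conj} holds for $h_t$, and by linearity for $\phi$. We have proved $B_m=aB_m'a^{-1}$.

Conjugation by a function does not change a principal symbol. Lemma \ref{L21}(a) therefore gives $|\eta|_g=|\eta|_{g'}$ on $T^*\Gamma$. The induced metrics agree, so $a=1$.
\end{proof}

We turn to operators whose kernel consists of the constants. Spectral invariants that are polynomial in the reciprocal of the weight have been used for the planar harmonic Steklov problem \cite{MS}. Ours are polynomial in the weight itself, and we evaluate them outside the cone of positive functions.

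\begin{proposition}\label{P33}
Let $A$, $A'$ be real, self-adjoint, nonnegative, classical elliptic pseudodifferential operators of positive order on $L^2(\Gamma,ds)$, whose kernels consist of the constants. Suppose that for every $\varrho\in\cO$ the problems $Af=\xi\varrho f$ and $A'f=\xi\varrho f$ have the same eigenvalues with the same multiplicities. Then $A=A'$.
\end{proposition}

\begin{proof}
Let $R$ be the inverse of $A$ on the functions of mean zero, extended by zero on the constants. Define $R'$ in the same way. These operators have negative order, so they belong to the Schatten class $\mathcal S_p$ for some odd integer $p$. For an arbitrary $V\in C^\infty(\Gamma)$ define
\[
Q_Vf=\langle V,1\rangle\,Vf-\langle V,f\rangle\,V,\qquad
Z(V)=\tr\big(R^{1/2}Q_VR^{1/2}\big)^p,
\]
and define $Z'$ using $R'$. The operator $Q_V$ is bounded and self-adjoint, its range consists of functions of mean zero, and it is quadratic in $V$. Hence the restrictions of $Z$ and $Z'$ to any affine line in $C^\infty(\Gamma)$ are polynomials.

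Let $V=\varrho$ be a weight, and let $\mu\ne0$. The map $R^{1/2}$ identifies the $\mu$-eigenspace of $R^{1/2}Q_\varrho R^{1/2}$ with the space of solutions of
\[
Q_\varrho f_0=\mu Af_0,\qquad\langle f_0,1\rangle=0 .
\]
Put $f=f_0-\langle\varrho,f_0\rangle/\langle\varrho,1\rangle$. This is a bijection from the functions of mean zero onto the functions orthogonal to $\varrho$, and it turns the equation into
\[
\langle\varrho,1\rangle\,\varrho f=\mu Af .
\]
Every solution of the last equation is orthogonal to $\varrho$, because $Af$ has mean zero. So the nonzero eigenvalues of $R^{1/2}Q_\varrho R^{1/2}$ are the numbers $\langle\varrho,1\rangle/\xi_k$, where $\xi_k$ runs with multiplicity over the positive eigenvalues of $Af=\xi\varrho f$. Therefore
\[
Z(\varrho)=\langle\varrho,1\rangle^p\sum_{k\ge1}\xi_k^{-p},
\]
and $Z=Z'$ on $\cO$.

Any $V\in C^\infty(\Gamma)$ lies on a line through a point of $\cO$. This line meets $\cO$ in a set containing an interval, so $Z(V)=Z'(V)$. Now choose $V$ with $\langle V,1\rangle=0$. Then $Q_Vf=-\langle V,f\rangle V$, and
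\[
Z(V)=-\langle RV,V\rangle^p .
\]
Thus $\langle RV,V\rangle=\langle R'V,V\rangle$ for all smooth $V$ of mean zero. Both operators are bounded and symmetric, and they annihilate constants. So $R=R'$, and $A=A'$.
\end{proof}

\section{The Neumann-to-Laplacian map on a simply connected surface}

In this section $M$ is a simply connected surface, so that $\Gamma$ is a circle with the induced orientation.

\subsection{The variance form}
For $f,h\in C^\infty(\Gamma)$ put
\begin{equation}\label{E}
E(f,h)=\langle B1,fh\rangle-\langle Bf,h\rangle,\qquad
\sigma(f,h)=\int_\Gamma f\,dh ,
\end{equation}
and write $E(f)=E(f,f)$. Both forms are unchanged when constants are added to $f$ and $h$. The form $E$ is determined by $B$ and $ds$. The form $\sigma$ is antisymmetric and depends only on the orientation of $\Gamma$. Let $T=G1$ be the torsion function of $M$. It is positive in the interior.

\begin{lemma}\label{L41}
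For smooth $f$ and $h$,
\begin{equation}\label{ET}
E(f,h)=2\int_MT\,g(\nabla Pf,\nabla Ph)\,dV .
\end{equation}
The form $E$ extends to an inner product on $\cH=L^2(\Gamma)/\mathbb R$, whose norm is equivalent to the quotient norm. The operator $L$ given by $Lh=(B1)h-Bh$ maps $\cH$ isomorphically onto the functions of mean zero in $L^2(\Gamma)$. Moreover, $h$ is smooth if and only if $Lh$ is smooth.
\end{lemma}

\begin{proof}
The function $v=P(fh)-Pf\,Ph$ vanishes on $\Gamma$ and satisfies $-\Delta_gv=2g(\nabla Pf,\nabla Ph)$. By \eqref{Bform} and Green's formula,
\[
E(f,h)=\int_Mv\,dV=-\int_Mv\,\Delta_gT\,dV=-\int_MT\,\Delta_gv\,dV .
\]
This is \eqref{ET}. We have $E(f,h)=\langle f,Lh\rangle$. By Lemma \ref{L21}, $L$ is a self-adjoint elliptic operator of order zero, with principal symbol $B1>0$. So it is Fredholm on $L^2(\Gamma)$ and has elliptic regularity. By \eqref{ET} it is nonnegative and its kernel consists of the constants. All the assertions follow.
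\end{proof}

From now on $\cH$ carries the inner product $E$. For $h\in\cH$ let $Kh\in\cH$ be the primitive of $Lh$ with respect to arc length. By Lemma \ref{L41}, $K$ is bounded and injective, its range is $H^1(\Gamma)/\mathbb R$, and it is bijective on $C^\infty(\Gamma)/\mathbb R$. By definition,
\begin{equation}\label{K}
\sigma(f,Kh)=E(f,h).
\end{equation}

\subsection{Harmonic conjugation}
For smooth $f$ the form $*\,dPf$ is closed. It is exact, since $M$ is simply connected. So there is a unique $Jf\in C^\infty(\Gamma)/\mathbb R$ with $dP(Jf)=*\,dPf$. The Hodge star acts on $1$-forms as a rotation by a right angle at every point. Also $\sigma(f,h)=\int_MdPf\wedge dPh$ by Stokes' theorem. Together with \eqref{ET}, this gives
\begin{equation}\label{J}
J^2=-I,\quad E(Jf,Jh)=E(f,h),\quad
\sigma(f,Jh)=-\sigma(Jf,h)=\langle\Lambda f,h\rangle .
\end{equation}
In particular, $J$ extends to an orthogonal, skew-adjoint operator on $\cH$.

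The next lemma is a form of the familiar construction of a compatible complex structure from a symplectic form and an inner product. What matters here is that $E$ is known although $T$ is not.

\begin{lemma}\label{L42}
The operators $J$ and $K$ commute. The operator $C=-JK$ is self-adjoint, nonnegative and injective on $\cH$. We have $K=JC=CJ$, and
\begin{equation}\label{Cform}
E(Ch,h)=\langle\Lambda Kh,Kh\rangle\qquad\text{for smooth }h .
\end{equation}
\end{lemma}

\begin{proof}
For smooth $f,h$, \eqref{K} and \eqref{J} give
\[
\sigma(f,KJh)=E(f,Jh)=-E(Jf,h)=-\sigma(Jf,Kh)=\sigma(f,JKh).
\]
Since $f$ is arbitrary, $KJh=JKh$ modulo constants. By density, $KJ=JK$ on $\cH$. The form $E(Kf,h)=\sigma(Kf,Kh)$ is antisymmetric, so $K$ is skew-adjoint. Thus $C$ is, up to sign, a product of two commuting, injective, skew-adjoint operators. So it is self-adjoint and injective, and $JC=CJ=K$. Finally,
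\[
E(Ch,h)=-\sigma(JKh,Kh)=\langle\Lambda Kh,Kh\rangle\ge0 .\qedhere
\]
\end{proof}

\subsection{A formula for the Dirichlet-to-Neumann map}
For $w\in H^1(\Gamma)$ put
\[
E^*(w)=\sup\Big\{\frac{\sigma(\phi,w)^2}{E(\phi)}:\ \phi\in C^\infty(\Gamma)\text{ nonconstant}\Big\}.
\]
This does not depend on the orientation of $\Gamma$.

\begin{theorem}\label{T43}
For every $f\in C^\infty(\Gamma)$,
\begin{equation}\label{formula}
\langle\Lambda f,f\rangle=\frac2\pi\int_0^\infty
\inf_{w\in H^1(\Gamma)}\big\{E^*(w)+t^{-2}E(f-w)\big\}\,dt .
\end{equation}
If $(M',g')$ is a second simply connected surface and $\alpha E\le E'\le\beta E$ with constants $0<\alpha\le\beta$, then
\begin{equation}\label{stab}
\sqrt{\alpha/\beta}\int_\Gamma f\Lambda f\,ds\le\int_\Gamma f\Lambda'f\,ds'
\le\sqrt{\beta/\alpha}\int_\Gamma f\Lambda f\,ds .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{K}, $E^*(Kh)=E(h)$. Since $K=CJ$ and $J$ is orthogonal, the range of $C$ is $H^1(\Gamma)/\mathbb R$ and $E^*(Cy)=E(y)$ for all $y\in\cH$. So the infimum in \eqref{formula} equals
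\[
\inf_{y\in\cH}\big\{E(y)+t^{-2}E(f-Cy)\big\}=E\big(f,(C^2+t^2)^{-1}f\big),
\]
the minimizer being $y=C(C^2+t^2)^{-1}f$. Write $f=Kh=CJh$ with $h$ smooth. We use the spectral theorem and the identity $\frac2\pi\int_0^\infty(c^2+t^2)^{-1}dt=c^{-1}$, $c>0$. The right side of \eqref{formula} becomes
\[
E(f,C^{-1}f)=E(CJh,Jh)=E(Ch,h).
\]
By \eqref{Cform} this is $\langle\Lambda f,f\rangle$.

If $\alpha E\le E'\le\beta E$, then $(E')^*\le\alpha^{-1}E^*$, and
\[
(E')^*(w)+t^{-2}E'(f-w)\le\alpha^{-1}\big\{E^*(w)+\alpha\beta\,t^{-2}E(f-w)\big\}.
\]
Insert this in \eqref{formula} and substitute $t=\sqrt{\alpha\beta}\,r$. This gives the upper bound in \eqref{stab}. The lower bound follows by exchanging the two surfaces.
\end{proof}

\begin{remark}\label{R}
Identity \eqref{ET} holds on every manifold, but the existence of $J$ uses both $n=2$ and simple connectivity. A degenerate example indicates the difficulty in higher genus. Replace $dV$ in \eqref{Bform} by a unit mass at an interior point. Then $E(f)$ is the variance of $f$ with respect to the harmonic measure of that point. If $\Gamma$ is connected and is parametrized by this measure, $E$ is the same for all surfaces. So an extension of Theorem \ref{T1} to higher genus must use more about $dV$ than its positivity.
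\end{remark}

\section{Proofs of the main results}

We shall use two known theorems. In both, $g$ and $g'$ are assumed to induce the same metric on $\Gamma$.

\medskip\noindent
\textbf{Theorem A} (Lassas--Uhlmann \cite{LU}; for $n=2$ see also \cite{Be}).
\emph{Suppose that $\Lambda=\Lambda'$. If $n=2$, there is a conformal diffeomorphism $M\to M'$ that is the identity on $\Gamma$. If $n\ge3$ and the manifolds, their boundaries and their metrics are real analytic, then they are isometric relative to $\Gamma$.}

\medskip\noindent
\textbf{Theorem B} (Belishev--Kurylev \cite{BK}; in this form, \cite[Chapter 3]{KKL}).
\emph{Suppose that the two manifolds have the same Dirichlet eigenvalues $\mu_j$, and that corresponding orthonormal bases of eigenfunctions can be chosen with $\partial_\nu\varphi_j=\partial_{\nu'}\varphi_j'$ on $\Gamma$ for all $j$. Then they are isometric relative to $\Gamma$.}

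\begin{lemma}\label{L51}
Let $n=2$. If $ds=ds'$, $\Lambda=\Lambda'$ and $B=B'$, then the two surfaces are isometric relative to $\Gamma$.
\end{lemma}

\begin{proof}
By Theorem A we may assume that $M'=M$ and $g'=cg$, with $c$ smooth and positive. The two metrics have the same harmonic functions, and $dV'=c\,dV$. By \eqref{Bform},
\[
\int_M(c-1)\,uv\,dV=0
\]
for all harmonic $u,v\in C^\infty(M)$. By linearity $u$ and $v$ may be complex valued.

Regard $M$ as a compact subset of a slightly larger open Riemann surface. Holomorphic functions on an open Riemann surface separate points \cite[\S26]{Fo}. The span of the products $F_1\overline{F_2}$ of such functions is a unital algebra on $M$ that is closed under conjugation. It is dense in $C(M;\mathbb C)$ by the Stone--Weierstrass theorem. Taking $u=F_1$ and $v=\overline{F_2}$, we conclude that $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
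Proposition \ref{P32} with $m=2$ gives $ds=ds'$ and $B=B'$. Hence $E=E'$ by \eqref{E}. By Theorem \ref{T43} and polarization, $\Lambda=\Lambda'$. Lemma \ref{L51} gives the isometry. If the Neumann-to-Laplacian maps agree, then $\lambda_1(\varrho)=\lambda_1'(\varrho)$ for every weight by Lemma \ref{L22}(a). This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{P32} the induced metrics agree and $B=B'$. So the Neumann-to-Laplacian maps agree. By Lemma \ref{L22}(b) and \eqref{data}, the operators $\Xi$ and $\Xi'$ satisfy the hypotheses of Proposition \ref{P33}. Hence $\Xi=\Xi'$, and Lemma \ref{L23} gives $\Lambda=\Lambda'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Part (a) follows from Theorem \ref{T2} and Lemma \ref{L51}. In part (b), Theorem \ref{T2} shows that the identification of the two boundaries is an isometry of real analytic Riemannian manifolds, so it is real analytic. It also gives $\Lambda=\Lambda'$. Now apply Theorem A.
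\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{P32} the induced metrics agree, and $B_m=B_m'$ for infinitely many $m$. Let $\mu_j$, $\varphi_j$ be the Dirichlet eigenvalues and orthonormal eigenfunctions of $(M,g)$. For $\mu>0$ and $f\in C^\infty(\Gamma)$ put
\[
\Pi_\mu(f)=\sum_{j:\ \mu_j=\mu}\langle f,\partial_\nu\varphi_j\rangle^2 .
\]
Taking $F=\varphi_j$ in \eqref{green} gives $\int_M\varphi_jPf\,dV=\mu_j^{-1}\langle f,\partial_\nu\varphi_j\rangle$. So \eqref{Bform} becomes
\[
\langle B_mf,f\rangle=\sum_\mu\mu^{-m}\,\Pi_\mu(f),
\]
and this series of nonnegative terms converges already for $m=2$. Thus, for infinitely many $m$,
\[
\sum_\mu\mu^{-m}\big(\Pi_\mu(f)-\Pi_\mu'(f)\big)=0 ,
\]
where $\mu$ runs over the union of the two Dirichlet spectra. Suppose that some coefficient is nonzero, and let $\mu_*$ be the smallest $\mu$ for which this happens. Multiply by $\mu_*^m$ and let $m\to\infty$. Dominated convergence shows that this coefficient is zero, a contradiction. Hence $\Pi_\mu=\Pi_\mu'$ for all $\mu$.

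By unique continuation from the boundary, a nonzero Dirichlet eigenfunction cannot have $\partial_\nu\varphi\equiv0$. So the functions $\partial_\nu\varphi_j$ with $\mu_j=\mu$ are linearly independent, and the rank of the quadratic form $\Pi_\mu$ is the multiplicity of $\mu$. The two Dirichlet spectra therefore agree. Two representations of a quadratic form as a sum of squares of independent linear forms differ by an orthogonal matrix. After an orthogonal change of basis in each eigenspace we thus have $\partial_\nu\varphi_j=\partial_{\nu'}\varphi_j'$ for all $j$. Theorem B completes the proof.
\end{proof}

\end{document}
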